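\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\ee}{{\rm e}}
\newcommand{\pe}{p_{\rm exp}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Single photon quantum cryptography close to the intercept-resend limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a BB84 system fed with single photon pulses can deliver a key, secure against arbitrary attacks, for any quantum bit error rate below $18/73\simeq 24.66\%$. The best previously published value is $20\%$, which is optimal once the bases are made public, and no protocol can tolerate $25\%$. Only the classical processing is modified. We also treat imperfect sources, known only through their mean photon number and autocorrelation. With four more settings of the polarization modulator and no decoy states, a key can then be obtained even when multiphoton pulses outnumber detections.
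\end{abstract}
\maketitle

Single photon pulses (SPP) entered quantum key distribution (QKD) in 2002, when Beveratos {\it et al.} \cite{Bev} ran the BB84 protocol \cite{BB84} with a color center in diamond and found that it could outperform attenuated laser pulses. Quantum dot sources have since reached much higher rates \cite{Waks,Zhang}. Two effects limit the line losses that such systems can accept. Dark counts raise the quantum bit error rate (QBER) $e$ as the signal fades. In addition, the usual protocol requires Bob's detection probability $\pe$ to exceed the probability $S_m$ of a multiphoton pulse \cite{BLMS,L}. Decoy states \cite{decoy} address the second effect, but they leave the tolerable QBER unchanged.

This letter improves on both limits. For a perfect source, we show that the four states and the passive receiver of Ref.~\cite{Bev} give a secret key whenever $e<18/73$. The analysis used in that experiment stops near $11.4\%$ and covers only individual attacks, while an intercept-resend attack forbids any key at $25\%$ \cite{GL,CLL}. For an imperfect source we obtain a closed criterion that can hold with $\pe<S_m$. The work is theoretical and concerns thresholds: we prove that the asymptotic key rate is positive, but do not estimate it.

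The tolerable QBER of BB84 has a long history. One-way processing gives $11\%$ \cite{SP}, later raised to $12.9\%$ \cite{SRS}, and two-way processing gives $18.9\%$ \cite{GL} and $20\%$ \cite{Chau,BA}. Whether $25\%$ can be approached was asked again in Ref.~\cite{Pir}. It has just been shown that no classical processing of the sifted key goes beyond $20\%$ \cite{SBE,tight,exact}, and that higher values can be reached with quantum memories and gates \cite{SGBE,exact}. Our protocol needs neither. It escapes the $20\%$ bound because it never sifts: the bases stay secret. Restricting the basis announcement is a known defense against multiphoton attacks \cite{SARG,WCL}. We also borrow advantage distillation \cite{Maurer} with its Chernoff analysis \cite{SLT}, nonorthogonal signal pairs \cite{B92}, the Gaussian limit of many qubits \cite{GK}, and post-selection with growing Gaussian weights \cite{FC}. Fisher information is used to study privacy in Ref.~\cite{Hirche}, and our growth estimate follows the method of Hardy's uncertainty principle \cite{Hardy}.

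The system is modeled as follows. Each pulse independently contains $n$ photons with probability $P_n$, without coherence between different $n$. All its photons have the polarization chosen by Alice, and nothing else depends on this choice. We only assume
\begin{equation}
\sum_n n(n-1)P_n\le 2S_m ,\qquad S_m=C(0)\mu^2/2 ,
\label{source}
\end{equation}
where $\mu$ is the mean photon number and $C(0)$ the normalized autocorrelation. The modulator produces states $\ket{\theta}=\cos\theta\ket{H}+\sin\theta\ket{V}$, the phase of $\ket V$ being such that the circular states $L,R$ are $\theta=\pm\pi/4$. If $S_m=0$, Alice picks uniformly among $H,V,L,R$. If $S_m>0$, she adds the four angles $\pm\theta_0$ and $\pi/2\pm\theta_0$ to this list. In both cases $t=\sin^2\theta_0$ is a small parameter.

Bob selects the $H$-$V$ or $L$-$R$ basis with a $50/50$ beam splitter, and uses four threshold detectors of equal efficiency. Losses and dark counts are attributed to the eavesdropper, Eve. Events with clicks in both arms are discarded, and a double click in one arm is given a random value. The probability that all incoming photons take a given arm is the same for both arms and all polarizations, so this is equivalent to a loss followed by an active basis choice. By the squashing theorem \cite{squash}, Bob may then be assumed to receive either nothing or a qubit. When Alice sends $\theta$, he is expected to register each of his four outcomes $\theta'$ with probability
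\begin{equation}
\tfrac14\pe\,[\,1+(1-2e)\cos2(\theta-\theta')\,].
\label{stat}
\end{equation}
These statistics are tested in the protocol. Nothing else is assumed about the line.

{\bf Theorem.} {\it Suppose that $\pe>0$, $e<1/2$ and
\begin{equation}
e\left(e+\frac{S_m}{\pe}\right)<\left(\frac{18}{37}\right)^{2}(1-2e)^2 .
\label{main}
\end{equation}
For small enough $t$, there is a classical two-way processing of $N$ pulses that gives $\lfloor GN\rfloor$ key bits, with $G>0$. As $N\to\infty$, its security parameter against arbitrary attacks tends to zero, and so does its abort probability on a memoryless line obeying Eq.~(\ref{stat}). For $S_m=0$ the condition is $e<18/73$.}

We first fix a collective attack and reduce the problem to an inequality for coherent states. We then obtain a single protocol for all attacks, and finally prove the inequality.

Bob announces which pulses were detected. For each of them, a public coin decides whether the roles of $H$ and $V$ are exchanged ($\theta\to\pi/2-\theta$). We write the formulas for the unexchanged case. For small real $w$, Bob attaches the weights
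$$r_w=(1-2t,\;0,\;t+w,\;t-w)$$
to his outcomes $(H,V,L,R)$. This corresponds to the qubit operator $\sigma_w/2$, with
$$\sigma_w=\begin{pmatrix}1-t&w\\ w&t\end{pmatrix}.$$
Alice attaches weights $q_z$ to her settings. If $S_m=0$ she takes $q_z=r_z$. If $S_m>0$ she takes $q_z(\pm\theta_0)=(1\pm z/b)/2$, with $b=\sqrt{t(1-t)}$, and zero elsewhere. Her weighted one-photon state is $\sigma_z$ in both cases. Let $\varrho(z,w)$ be Eve's unnormalized state, coin included, summed with these weights. By Eq.~(\ref{stat}),
\begin{equation}
\tr\varrho(z,w)=p_0+c_0zw,\qquad c_0=(1-2e)\pe ,
\label{bilinear}
\end{equation}
with a constant $p_0>0$.

We now purify $\varrho(z,w)$. Write Alice's signal as $\sum_n\sqrt{P_n}\ket{\theta}^{\otimes n}\ket{\min(n,3)}$, where the last register stays with her. Keeping the coherence between the terms $n\ge3$ can only help Eve. Let $\psi_{\rm ev}$ and $\psi_{\rm od}$ be the parts of the signal $\theta_0$ with an even and an odd number of $V$ photons. In both cases Alice's weighted state is purified by
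\begin{equation}
\Big(\psi_{\rm ev}+\frac zb\,\psi_{\rm od}\Big)\ket0+\sqrt{1-\frac{z^2}{b^2}}\;\psi_{\rm od}\ket1 .
\label{purif}
\end{equation}
The same formula for a single photon purifies $\sigma_w$. Apply Eve's isometry to (\ref{purif}), and contract Bob's qubit with the purification of $\sigma_w/2$, keeping all auxiliary registers and both values of the coin. This gives a purification $E(z,w)$ of $\varrho(z,w)$, smooth near the origin.

At the origin, $(1-t)\|\partial_wE\|^2$ is the probability that Bob finds $V$ when Alice uses $q_0$. Similarly, $b^2\|\partial_zE\|^2$ is Bob's mean weight $r_0$ for the input $\psi_{\rm od}$, averaged over the coin. It is a sum of three terms:

(i) The one-photon term is at most $t$ times the observed mean weight for the setting $V$, which is $e\pe/2+O(t)$.

(ii) The two-photon part of $\psi_{\rm od}$ has squared norm at most $2tP_2$, and is the same vector for both values of the coin. Since $\sigma_0/2$ averages to a quarter of the identity, this term is at most $tP_2/2$.

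(iii) The rest has squared norm at most $t\sum_{n\ge3}nP_n$, and contributes at most half of this.

Using $n\le n(n-1)/2$ for $n\ge3$ and Eq.~(\ref{source}), we obtain
\begin{align*}
\|\partial_wE\|^2&=e\pe/2+O(t),\\
\|\partial_zE\|^2&\le(e\pe+S_m)/2+O(t),
\end{align*}
uniformly in the attack. By Eq.~(\ref{main}) we can therefore fix $t$ such that
\begin{equation}
\frac{4\,\|\partial_zE\|\,\|\partial_wE\|}{c_0}<\frac{36}{37}.
\label{ratio}
\end{equation}

This is where the secret bases are needed. For sifted bits with weights $(1\pm z)/2$ and $(1\pm w)/2$, the worst attack of Ref.~\cite{BA} gives Eve pure states of overlap $(1-3e)/(1-e)$ whenever there is no error. The ratio in (\ref{ratio}) is then at least $4e/(1-e)$, which reaches unity at $20\%$, in agreement with Refs.~\cite{SBE,tight,exact}. With our weights and $S_m=0$, the bound on the ratio tends to $2e/(1-2e)$, which reaches unity at $25\%$.

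Alice and Bob next group the detected pulses in blocks of $m$. Put $z'=z/(\lambda\sqrt m)$ and $w'=\lambda p_0w/(c_0\sqrt m)$, with a constant $\lambda>0$. Expand $E$ to second order and use Eq.~(\ref{bilinear}). After a choice of phases, the scalar products of the vectors $p_0^{-m/2}E(z',w')^{\otimes m}$ converge to those of $\ee^{zw/2}\ket{x}$. Here $x=(z,w)$, and $\ket x$ is the normalized multimode coherent state of amplitude $z\xi_1+w\xi_2$. The vectors $\xi_1,\xi_2$ are the rescaled components of $\partial_zE/\sqrt{p_0}$ and $\partial_wE/\sqrt{p_0}$ orthogonal to $E(0,0)$.

Eq.~(\ref{ratio}) gives $\|\xi_1\|\|\xi_2\|<9/37$, so $\lambda$ can be chosen to make both squared norms smaller than $9/37$. We give Eve one more mode for each of them, so that $\xi_1,\xi_2$ become linearly independent with squared norms exactly $9/37$. For real measures $a,a'$ define
$$\rho(a,a')=\iint a(dz)\,a'(dw)\;\ee^{zw}\,\ket x\bra x .$$

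{\bf Lemma 1.} {\it For any such $\xi_1,\xi_2$, there are finitely supported measures $\alpha_\pm\ge0$ with}
\begin{equation}
\tr\sqrt{\rho(\alpha_+,\alpha_+)}\sqrt{\rho(\alpha_-,\alpha_-)}>\tr\rho(\alpha_+,\alpha_-).
\label{adv}
\end{equation}

Let us see how this yields a key. On a block with settings $\theta_1,\dots,\theta_m$, Alice privately outputs $\pm$ with probability $\sum_z\alpha_\pm(z)\prod_iq_{z'}(\theta_i)$, times a small common constant. Otherwise she publicly rejects the block. Bob does the same with $r_{w'}$. Let $\rho_{++},\rho_{+-},\dots$ be Eve's unnormalized states for the four pairs of outputs, and $p_{++},p_{+-},\dots$ their traces. Both sides of (\ref{adv}) are continuous functions of finitely many scalar products. The left side cannot decrease when we trace out the systems that Eve does not actually hold \cite{Lieb}. For large $m$ we thus have
$$Q\equiv\tr\sqrt{\rho_{++}}\sqrt{\rho_{--}}>p_{+-}=p_{-+}.$$

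Now take $2k$ surviving blocks. Each party accepts if its outputs are $k$ pluses followed by $k$ minuses, or the reverse, and this defines the bits $A$ and $B$. They differ with probability at most $(p_{+-}^2/p_{++}p_{--})^k$. This tends to zero, since $Q^2\le p_{++}p_{--}$.

When $A=B$, Eve must distinguish $k$ copies of $\rho_{++}\otimes\rho_{--}$ from $k$ copies of $\rho_{--}\otimes\rho_{++}$. For normalized states $\tau,\tau'$, the error probability on $k$ copies is at least $(\min_{0\le s\le1}\tr\tau^s\tau'^{1-s})^k\ee^{-o(k)}$ \cite{NS}. By the Cauchy-Schwarz inequality, this minimum is here $Q^2/p_{++}p_{--}$. Eve's conditional entropy is at least her error probability. Hence, for large $k$, her entropy $H(A|{\rm Eve})$ exceeds $H(A|B)$. Error correction and privacy amplification then give a positive rate, with exponentially small errors \cite{DW,Renner}.

This procedure depends on the attack, which Alice and Bob do not know. In the entanglement-based picture, a source and a collective attack are described by a state of Alice's setting, her register $\min(n,3)$, and Bob's three-level system. The dimension is fixed. The allowed states form a compact set, because the distributions obeying (\ref{source}) do. The rate of each procedure is continuous in the state. Therefore finitely many procedures suffice to ensure that one of them has a rate above a fixed positive number, for every state whose statistics are close enough to (\ref{stat}).

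The complete protocol is the following. The pulses are randomly permuted, and half of them are disclosed to test (\ref{stat}). The others are split into lots, one for each procedure, and each lot gives a string of the same length. Error correction depends only on the tested statistics, so it works in every lot, and it is verified by hashing. The strings are then added modulo 2. Under a collective attack the lots are independent. Either the test fails with overwhelming probability, or one string is secret, and then so is the sum.

General attacks are covered by the post-selection technique \cite{CKR}, in the form proved for prepare-and-measure protocols in Ref.~\cite{Nahar}. For a permutation-invariant protocol in fixed dimension, the distance to an ideal key is at most $g_N$ times its value on a purified mixture of collective attacks, where $g_N$ is polynomial in $N$. The purification gives Eve one more system, of dimension at most $g_N$, which costs at most $2\log_2g_N$ bits of smooth min-entropy. A last hashing of the key to half its length thus leaves an exponentially small error \cite{Renner}. The theorem is reduced to Lemma 1.

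The idea behind Lemma 1 is as follows. If no weights give an advantage, then for each filter applied by Alice and Bob, Eve has an observable of bounded variance that reproduces their correlation. We make the filters broader and broader. The variance bound then restricts the growth of an entire function attached to this observable, until Liouville's theorem forces it to vanish.

We need some notation. Let $K_{ij}=2\re\langle\xi_i|\xi_j\rangle$. This matrix has diagonal $\kappa=18/37$, and eigenvalues $K_\pm>0$ on the vectors $(1,\pm1)$, with $K_++K_-=36/37$. Put $h=(1-K_++K_-)/2$, so that $0<h<1$, and
$$\Lambda=\begin{pmatrix}l&-h\\-h&l\end{pmatrix},\qquad
\Sigma(l,v)=\frac1{l-h^2v}\begin{pmatrix}lv&hv\\hv&1\end{pmatrix}.$$
The matrix $\Lambda$ has the same eigenvectors as $K$, with eigenvalues $\Lambda_\pm=l\mp h$. For $l\ge h$ let $M=\sqrt{K\Lambda}$, with eigenvalues $M_\pm$. The coordinates of $\zeta\in\mathbb C^2$ in this eigenbasis are written $\zeta_\pm$. The next lemma is the origin of the constant $36/37$.

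{\bf Lemma 2.} {\it There is a continuous function $v(l)\le0$ on $[h,2]$, with $v(2)=0$, such that}
\begin{equation}
\|M^{1/2}\,\Sigma(l,v(l))\,M^{1/2}\|<1 .
\label{path}
\end{equation}

{\it Proof.} Set $\bar M=(M_++M_-)/2$, $\tilde M=(M_+-M_-)/2$ and $T=l\bar M+2h\tilde M$. Condition (\ref{path}) means that $\det(1-sM\Sigma)>0$ for $-1\le s\le1$. For $v\le0$ this determinant is concave in $s$, so it is enough to check $s=\pm1$:
\begin{equation}
|\bar M+Tv|<l-(h^2-M_+M_-)\,v .
\label{convex}
\end{equation}
This condition is open in $(l,v)$ and convex in $v$. By a partition of unity, we only need one solution $v\le0$ for each $l$. If $\bar M<l$ we take $v=0$. This covers $l=2$, where $K<\Lambda$.

Suppose that $\bar M\ge l$. Write $u=K_-$ and
$$\eta=\Lambda_--K_-=1+\Lambda_+-K_+=\Lambda_++u+\tfrac1{37}.$$
Since $\eta>u$, we have $\Lambda_->2K_-$, that is $\Lambda_->\sqrt2M_-$. From $M_++M_-\ge\Lambda_++\Lambda_-$ we draw two consequences. First, $M_+>\Lambda_+$, so that $\eta<1$. Second, $M_+>(\sqrt2-1)M_-$, so that $T\ge h(3M_+-M_-)/2>0$. We may thus take $v=-\bar M/T$, and (\ref{convex}) becomes
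$$M_+\Lambda_-^2+M_-\Lambda_+^2>M_+M_-(M_++M_-).$$
This is equivalent to $\eta^2\Lambda_-K_+>(1-\eta)^2\Lambda_+K_-$. As $K_+\ge1-\eta$, it follows from
$$y^2\eta\,(u+\eta)+u^2>u\,(\eta-\tfrac1{37}),\qquad y=\sqrt{\eta/(1-\eta)}.$$
The left side is at least $u\eta(y^2+2y)$. It remains to show that $\eta(1-2y-y^2)<1/37$, that is $y^2(36-74y-37y^2)<1$. Using $y^2\ge y/2-1/16$ inside the bracket, this expression is at most
$$y^2(38.3125-92.5\,y)\le\frac{4\,(38.3125)^3}{27\,(92.5)^2}<0.98 .\qquad\square$$

We call a function $\Psi(\zeta,\zeta')$ on $\mathbb C^2\times\mathbb C^2$ {\it regular} if it is entire, symmetric in $\zeta,\zeta'$, and bounded by $\exp[O(1+|\zeta|^2+|\zeta'|^2)]$.

{\bf Lemma 3.} {\it Let $l$ be real and $\Psi$ regular, with
\begin{equation}
\int_{\mathbb R^2}\ee^{-x\cdot\Lambda x}\,|\Psi(x,\zeta)|\,dx\le\ee^{\re\zeta\cdot K\re\zeta}
\label{L1}
\end{equation}
for all $\zeta$. Let $\gamma_\pm>\inf_{c>0}(\Lambda_\pm+K_\pm c^2)/2c$. Then
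$$|\Psi(\zeta,\zeta')|\le C\exp\sum_\pm\gamma_\pm(|\zeta_\pm|^2+|\zeta'_\pm|^2),$$
where $C$ depends only on $K,\Lambda,\gamma_\pm$. The infimum equals $\sqrt{K_\pm\Lambda_\pm}$ if $\Lambda_\pm\ge0$, and $-\infty$ otherwise.}

{\it Proof.} Let $U(\zeta,\zeta')$ be the logarithm of the integral of $|\Psi(\zeta+x,\zeta'+x')|$ over $x,x'\in[-1,1]^2$. It is symmetric and plurisubharmonic. After increasing $K_\pm$ and $\Lambda_\pm$ by an arbitrarily small amount, (\ref{L1}) gives, for real $x$,
\begin{equation}
U(x,\zeta)\le C+x\cdot\Lambda x+\re\zeta\cdot K\re\zeta .
\label{edge}
\end{equation}

In each of the two coordinates $\pm$, choose $c>0$, $c\ne1$, with $(\Lambda+Kc^2)/2c<\gamma$. Write $c=\cos2\omega$, where $\omega\in(0,\pi/4)$ or $\omega$ is imaginary. There is a function $g(s)=A\ee^{\omega s}+B\ee^{-\omega s}$, real for real $s$, such that $g(-i)$ is the corresponding coordinate of $\zeta$. It satisfies
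$$\re g(s-2i)=c\,g(s),\quad |g(-i)|^2=A^2+B^2+2ABc .$$
Define $\tilde g$ from $\zeta'$ in the same way. Taking both coordinates together, the function $V(\tau)=U(g(\tau-i),\tilde g(-\tau-i))$ is subharmonic, and $V(0)=U(\zeta,\zeta')$. On each line $\tau=s\pm i$ one argument of $U$ is real. On these lines (\ref{edge}) gives
$$V(\tau)+V(\bar\tau)\le2C+\sum_\pm(\Lambda+Kc^2)\,[g(s)^2+\tilde g(-s)^2].$$

The function of $\tau=s+is'$ given by
$$(A^2\ee^{2\omega s}+B^2\ee^{-2\omega s})\cos(2\omega s')/c+2AB$$
is harmonic. It equals $g(s)^2$ on both lines and $|g(-i)|^2/c$ at the origin. The same construction applies to $\tilde g(-s)^2$. In the strip $|s'|\le1$, these functions and the upper bound on $V$ are $O(\ee^{a|s|})$ with $a<\pi/2$. The Phragm\'en-Lindel\"of principle therefore yields
$$U(\zeta,\zeta')\le C+\sum_\pm\frac{\Lambda+Kc^2}{2c}\,(|\zeta_\pm|^2+|\zeta'_\pm|^2).$$
The mean value inequality on a unit polydisc turns this into a bound on $\ln|\Psi|$. It adds terms linear in $|\zeta|$ and $|\zeta'|$, which the margin in $\gamma_\pm$ absorbs. $\square$

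The last tool is a Gaussian average that remains defined for negative variances. For an entire function $\varphi$ on $\mathbb C^2$, let $\varphi^{\rm s}(z,w)=\varphi(z,w)+\varphi(w,z)$ and
\begin{equation}
F(l,v)=\sqrt{\frac{\pi}{l-h^2v}}\;\sum_{j\ge0}\frac{(\partial\cdot\Sigma\,\partial)^j\varphi^{\rm s}(0)}{4^j\,j!}.
\label{F}
\end{equation}
Suppose that $|\varphi^{\rm s}(\zeta)|\le C\ee^{\bar\zeta\cdot\Gamma\zeta}$ with $\Gamma$ real and positive, and that $\|\Gamma^{1/2}\Sigma\Gamma^{1/2}\|\le\nu<1$, where $l,v$ may be complex. A linear change of variables makes $\Gamma=1$ and $\Sigma$ diagonal (Takagi factorization). Cauchy's estimates and the inequality $(2j)!\,(\ee/j)^j\le\sqrt2\,4^jj!$ then bound the $j$-th term of the sum by $2C(j+1)\nu^j$. Thus $F$ is holomorphic in $(l,v)$. If moreover $\Sigma$ is real and positive, termwise integration gives
\begin{equation}
\iint\ee^{-z^2/v+2hzw-lw^2}\varphi^{\rm s}\,dz\,dw=\sqrt{\pi v}\,F(l,v).
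\label{gauss}
\end{equation}

By Lemma 2 and compactness, there are $\epsilon,\delta_0>0$ and $\nu<1$ with the following property. For every $l\in[h,2]$, the norm condition holds with $\Gamma=M(l)+\epsilon$ throughout the complex bidisc
$${\cal D}_l=\{(l',v):|l'-l|<\delta_0,\ |v-v(l)|<\delta_0\}.$$
We take $\delta_0$ small enough that $l'-h^2v$ and $1-\kappa v$ have real parts bounded away from zero there.

Consider now a sequence of regular $\Psi_n$ obeying (\ref{L1}) at this $l$, together with entire $\varphi_n$ such that $\varphi_n(\zeta)^2=\Psi_n(\zeta,\zeta)$. Lemma 3 bounds them uniformly, and in particular $|\varphi_n^{\rm s}|\le C\ee^{\bar\zeta\cdot\Gamma\zeta}$. By Montel's theorem a subsequence converges to a pair of the same kind. Along it, the functions $F_n$ are uniformly bounded and converge uniformly on ${\cal D}_l$. We use this compactness twice below.

{\it Proof of Lemma 1.} Assume that (\ref{adv}) fails for all finitely supported $\alpha_\pm\ge0$. Both sides are continuous in trace norm. By Riemann sums, (\ref{adv}) then also fails for continuous densities that are $O(\ee^{-z^2})$.

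Let $\Pi$ denote a polynomial with nonnegative coefficients and $\Pi(0)\ge1$. We say that $l\in[h,2]$ is {\it reached} if, for every such $\Pi$, there are a regular $\Psi$ and an entire $\varphi$ with $\varphi(\zeta)^2=\Psi(\zeta,\zeta)$, such that
\begin{gather}
\int\Pi(z^2)\Pi(w^2)\,\ee^{-x\cdot\Lambda x}|\Psi(x,\zeta)|\,dx\le\ee^{\re\zeta\cdot K\re\zeta},\label{I}\\
\Pi(-\partial_l)F(l,v)=(1-\kappa v)^{-1/2},\label{II}
\end{gather}
for all $\zeta$ and all $v$ near $v(l)$. Note that (\ref{I}) implies (\ref{L1}).

We first show that $l=2$ is reached. Let $\alpha(z)=\Pi(z^2)\ee^{(\kappa-2)z^2}$ and $\rho=\rho(\alpha,\alpha)$. For a continuous real $a$ with $a/\alpha$ bounded, put $\alpha_\pm=\alpha\pm\varepsilon a$ and $\rho_\pm=\rho(\alpha_\pm,\alpha_\pm)$. Then $\rho_+-\rho_-=2\varepsilon D_a$, with $D_a=\rho(a,\alpha)+\rho(\alpha,a)$. The failure of (\ref{adv}) gives
$$\|\sqrt{\rho_+}-\sqrt{\rho_-}\|_2^2\ge4\varepsilon^2\tr\rho(a,a)\ge4\varepsilon^2\Big(\int a\Big)^2 ,$$
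where the last step uses $\tr\rho(a,a)=\sum_j(\int az^j)^2/j!$.

For an upper bound, expand in the eigenbases of $\rho_+$ and $\rho_-$, and apply $(\sqrt p-\sqrt q)^2\le(p-q)^2/(p+q)$ to their eigenvalues. This gives
$$\|\sqrt{\rho_+}-\sqrt{\rho_-}\|_2^2\le\sup_Y\frac{|\tr Y^\dagger(\rho_+-\rho_-)|^2}{\tr(\rho_+YY^\dagger+\rho_-Y^\dagger Y)},$$
over bounded $Y$. We have $\rho_\pm\ge(1-O(\varepsilon))\rho$. Splitting $Y$ into Hermitian parts and letting $\varepsilon\to0$, we find
\begin{equation}
\Big(\int a\Big)^2\le\frac12\sup_{X=X^\dagger}\frac{(\tr XD_a)^2}{\tr\rho X^2}.
\label{fisher}
\end{equation}
Each map $X\mapsto\tr XD_a$ is bounded for the Hilbert norm $(\tr\rho X^2)^{1/2}$, because $a/\alpha$ is bounded. By (\ref{fisher}) and the Riesz theorem, the completion for this norm contains an element $X$, of norm at most $1/\sqrt2$, with $\tr XD_a=\int a$ for all $a$. Hence there are bounded Hermitian $X_n$ with $\tr\rho X_n^2\le1$ and $\tr X_nD_a\to\int a$.

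The vector $f(x)=\ee^{x\cdot Kx/2}\ket x$ has the entire extension
$$f(\zeta)=\exp[\,\zeta\cdot K\zeta/4+\hat a^\dagger(\zeta_1\xi_1+\zeta_2\xi_2)\,]\,\ket{\rm vac},$$
which satisfies $\|f(\zeta)\|\,\|f(\bar\zeta)\|=\ee^{\re\zeta\cdot K\re\zeta}$. Put $\Phi_n(\zeta,\zeta')=\bra{f(\bar\zeta)}X_n\ket{f(\zeta')}$, and
$$\Psi_n(\zeta,\zeta')=\Phi_n(\zeta,\zeta')\Phi_n(\zeta',\zeta),\quad\varphi_n(\zeta)=\Phi_n(\zeta,\zeta).$$
Then $\Psi_n$ is regular, and
$$|\Psi_n(x,\zeta)|\le\ee^{x\cdot Kx}\,\bra xX_n^2\ket x\,\ee^{\re\zeta\cdot K\re\zeta}.$$
Since $\alpha(z)\alpha(w)\ee^{zw}=\Pi(z^2)\Pi(w^2)\ee^{x\cdot(K-\Lambda)x}$, the bound $\tr\rho X_n^2\le1$ gives (\ref{I}). Now take $a(z)=\ee^{(\kappa-1/v)z^2}$ with small $v>0$. By Eq.~(\ref{gauss}),
$$\tr X_nD_a=\sqrt{\pi v}\;\Pi(-\partial_l)F_n(2,v),$$
whereas $\int a=\sqrt{\pi v/(1-\kappa v)}$. We pass to a convergent subsequence. The limit obeys (\ref{I}) by Fatou's lemma. It obeys (\ref{II}) for small $v>0$, and hence near $v=0$ by analyticity.

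Next we decrease $l$. Choose $\delta<\delta_0/2$ such that $(2-h)/\delta$ is an integer and $v(l)$ varies by less than $\delta_0/2$ over any interval of length $\delta$. Suppose that $l$ is reached, and fix $\Pi$. Let $(\Psi_n,\varphi_n)$ be the pair associated with the polynomial
$$\Pi_n(s)=\Pi(s)\sum_{j=0}^n\frac{(\delta s)^j}{j!},$$
and pass to a convergent subsequence. As $\Pi_n(z^2)$ tends to $\Pi(z^2)\ee^{\delta z^2}$, Fatou's lemma gives (\ref{I}) at $l-\delta$ for the limit.

Eq.~(\ref{II}) for $\Pi_n$ extends by analyticity to $|v-v(l)|<\delta_0$. Its left side is the Taylor polynomial of degree $n$ of $\Pi(-\partial_l)F_n$, centered at $l$ and evaluated at $l-\delta$. The $F_n$ are uniformly bounded and converge on ${\cal D}_l$, so in the limit
\begin{equation}
\Pi(-\partial_l)F(l-\delta,v)=(1-\kappa v)^{-1/2}
\label{step}
\end{equation}
for $|v-v(l)|<\delta_0$. Thus $l-\delta$ is reached as long as $l-\delta\ge h$, and after finitely many steps $l=h$ is reached.

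We make one more step from $l=h$, with $\Pi=1$. The resulting $\Psi$ obeys (\ref{L1}) with $\Lambda_+=-\delta$, so Lemma 3 applies with $\gamma_+<0$. For fixed $\zeta_-$, the entire function $\varphi$ then tends to zero as $|\zeta_+|\to\infty$, and so vanishes identically. This gives $F=0$, which contradicts (\ref{step}). Lemma 1 and the theorem are proved. $\square$

It is useful to translate the theorem into line losses for the system of Ref.~\cite{Bev}. Its values $\mu=0.014$ and $C(0)=0.07$ give $S_m=6.9\times10^{-6}$ in Eq.~(\ref{source}), a more pessimistic number than the one quoted there. Its $870$ dark counts per second and $50$~ns gate give $d=4.35\times10^{-5}$ counts per gate. For an additional line transmission $\cal T$ we use the model
$$\pe=s_0{\cal T}+d,\qquad e\,\pe=e_0s_0{\cal T}+d/2,$$
with $s_0=7.4\times10^{-3}$ and $e_0=4.6\%$ taken from the reported operating point. Each entry of Table~\ref{tab} then follows from a linear or quadratic equation. With the actual source, the allowed loss exceeds that of any sifted protocol using a perfect source. With a perfect source, it comes within $0.14$~dB of the intercept-resend limit.

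\begin{table}[h]
\begin{tabular}{lcc}
\hline\hline
 & Max. QBER & Loss (dB)\\
\hline
Formula used in Ref.~\cite{Bev} & $<11.4\%$ & $<14.8$\\
Best sifted protocol, $S_m=0$ & $20\%$ & $19.4$\\
Eq.~(\ref{main}), $S_m=6.9\times10^{-6}$ & $23.1\%$ & $20.7$\\
Eq.~(\ref{main}), $S_m=0$ & $24.66\%$ & $21.3$\\
Intercept-resend limit & $25\%$ & $21.4$\\
\hline\hline
\end{tabular}
\caption{Largest additional loss compatible with a positive asymptotic rate, for the parameters of Ref.~\cite{Bev}. The first line assumes individual attacks.}
\label{tab}
\end{table}

When dark counts are negligible, the limit is set by multiphoton pulses. At $e=4.6\%$, Eq.~(\ref{main}) holds for $\pe>0.24\,S_m$. This is $6.2$~dB beyond the bound $\pe>S_m$ that applies to the usual protocol \cite{BLMS}.

In summary, keeping the bases secret raises the proven error tolerance of single photon BB84 from $20\%$ to $24.66\%$ against arbitrary attacks. This closes $93\%$ of the gap to the intercept-resend limit, without any quantum memory, and the criterion extends to real sources through $\mu$ and $C(0)$ alone. Two questions remain open. Our proof of Lemma 1 gives neither explicit weights nor block lengths, and we expect the rate near threshold to be far too small for practical use. We also do not know whether a key exists between $18/73$ and $1/4$.

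\end{document}
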